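\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand\bbox{\hfill\quad\rule{4pt}{8pt}\medbreak}
\newtheorem{theorem}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{A Short Proof that the Strong EH-Property Implies\\ the Erd\H{o}s-Hajnal Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the directed form of the Erd\H{o}s-Hajnal Conjecture, forbidding any fixed subtournament forces a transitive subtournament of polynomial size. Choromanski gave a sufficient condition for this conclusion, called the \textit{strong EH-property}, and showed that it is preserved by a product operation that can create prime tournaments. His proof of sufficiency quotes a structure theorem obtained from the regularity lemma. We give a short self-contained proof. It needs only a greedy attempt to embed the forbidden tournament, repeated a bounded number of times, with one averaging step after each attempt. We also prove the product theorem directly, and derive the Conjecture for galaxies, pseudogalaxies, $C_5$-chains and $\alpha$-galaxies from a single criterion.
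\end{abstract}

\noindent{\bf Keywords:} the Erd\H{o}s-Hajnal Conjecture, tournaments, strong EH-property, greedy embedding

\section{Introduction}

For a tournament $T$ we write $V(T)$ for its vertex set and $|T|$ for the number of its vertices. If $(x,y)$ is an edge, then $y$ is an \textit{outneighbor} of $x$ and $x$ is an \textit{inneighbor} of $y$. A set $X$ is \textit{complete to} a set $Y$ if $(x,y)$ is an edge for all $x\in X$ and $y\in Y$. A set of vertices is \textit{transitive} if it contains no directed cycle. The largest size of a transitive subset of $X$ is $tr(X)$, and $tr(T)=tr(V(T))$. A tournament is \textit{$\mathcal H$-free} if none of its subtournaments is isomorphic to a member of the family $\mathcal H$. The family $\mathcal H$ has the \textit{EH-property} if for some $\epsilon>0$ all $\mathcal H$-free tournaments $T$ satisfy $tr(T)\ge |T|^{\epsilon}$. We identify a tournament $H$ with the family $\{H\}$.

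Alon, Pach and Solymosi \cite{alon} showed that the Conjecture of Erd\H{o}s and Hajnal \cite{eh} can be put in the following form:

\begin{theorem}
{\bf (Conjecture)} Every tournament has the EH-property.
\end{theorem}

They also showed that the EH-property is preserved by substitution, which reduces the Conjecture to \textit{prime} tournaments, those not obtainable by substitution from smaller ones. Berger, Choromanski and Chudnovsky \cite{bcc} proved it for galaxies, infinitely many of which are prime. Further infinite families were found later, for instance in \cite{nss}.

Choromanski \cite{strong} turned the method of \cite{bcc} into a general condition, the strong EH-property, which we recall in Section 2. (In later papers such as \cite{pure} this name has a different meaning.) His main theorem is that the strong EH-property implies the EH-property. Together with his product theorem, it gives the Conjecture for all the tournaments that he calls regular.

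The substance of the main theorem is the construction of an \textit{$m$-sequence}: a sequence of large sets, some of them transitive, with almost all edges between them directed forward. In \cite{strong} this step is quoted from \cite{bcc}, where it rests on the regularity lemma. The regularity lemma was later avoided in \cite{poly} and \cite{cj}. The construction in \cite{cj} has separate procedures for finding a sequence of linear-size sets, a clique in a dense multipartite graph, and the $m$-sequence itself.

Here we build the $m$-sequence in one pass, from its two ends towards the middle. A failed attempt to embed a forbidden tournament produces a large set, \textit{any} small subset of which can serve as the next term. So we may take a transitive subset at once, and no term is altered after it has been chosen.

The proof also settles a point about constants that is not addressed in \cite{strong}. The strong EH-property gives a density parameter $\lambda$ as an arbitrary function of a size parameter $c$, while the result of \cite{bcc} gives $c$ as a function of $\lambda$. The two statements therefore cannot be combined as they stand. We apply the strong EH-property inside a subtournament in which $c$ does not depend on $\lambda$.

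The tools are old. The greedy embedding is due to Erd\H{o}s and Hajnal \cite{eh}, and Fox and Sudakov \cite{fs} iterated it to replace the regularity lemma in related problems. The use of a smallest counterexample follows \cite{bcc}. Our contribution is the direct way of putting them together.

The remaining sections have the following content:
\begin{itemize}
\item Section 2 recalls $m$-sequences and the strong EH-property,
\item Section 3 proves the main theorem (\ref{main}) and the product theorem (\ref{product}), using no outside results,
\item Section 4, which is not needed for Section 3, treats the infinite families of \cite{strong},
\item Section 5 records the exponent that the proof gives.
\end{itemize}

\section{Preliminaries}

The definitions in this section are those of \cite{strong}, in lighter notation.

\subsection{m-sequences}

For disjoint nonempty sets $X,Y$ of vertices, let $d(X,Y)$ be the proportion of pairs in $X\times Y$ that are edges. Let $v\in\{0,1\}^k$, and let $\eta$ assign a positive integer $\eta_i$ to each $i$ with $v_i=1$. Put $\eta_i=1$ when $v_i=0$, and let $K=\eta_1+\dots+\eta_k$.

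A \textit{$(v,\eta,c,\lambda)$-$m$-sequence in $T$} is a sequence $\chi=(S_1,\dots,S_k)$ of disjoint subsets of $V(T)$, called \textit{terms}, where $S_i$ is partitioned into an ordered list of $\eta_i$ \textit{blocks} and:
\begin{itemize}
\item if $v_i=0$, then $|S_i|\ge c|T|$ (such a term is called \textit{linear}),
\item if $v_i=1$, then $S_i$ is transitive, and each of its blocks has at least $c\cdot tr(T)$ vertices and is complete to the later blocks of $S_i$,
\item $d(S_i,S_j)\ge 1-\lambda$ whenever $i<j$.
\end{itemize}
We list all the blocks in order as $T_1,\dots,T_K$ and call $1,\dots,K$ the \textit{positions}. An edge from $T_j$ to $T_i$ with $i<j$ is \textit{backward}.

Disjoint sets $P,Q\subseteq V(T)$ form a \textit{$\gamma$-strong pair in $T$} if one of them is complete to the other, $|P|\ge\gamma|T|$, and either $|Q|\ge\gamma|T|$, or $Q$ is transitive and $|Q|\ge\gamma\cdot tr(T)$.

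\subsection{The strong EH-property}

Let $\mathcal H=\{H_1,\dots,H_s\}$ be a finite nonempty family of tournaments. Let $\mathcal F=\{f_1,\dots,f_s\}$, where $f_i:V(H_i)\to\{1,\dots,K\}$ is injective. A \textit{placed copy} of $H_i$ in $\chi$ is a copy in which every vertex $u$ of $H_i$ is represented by a vertex of $T_{f_i(u)}$.

The family $\mathcal H$ has the \textit{$(\mathcal F,v,\eta)$-strong EH-property} if for every $c>0$ there are $\lambda,\gamma\in(0,1)$ such that every $(v,\eta,c,\lambda)$-$m$-sequence, in any tournament $T$, contains
\begin{itemize}
\item a placed copy of a member of $\mathcal H$, or
\item a $\gamma$-strong pair in $T$.
\end{itemize}
If $\lambda$ and $\gamma$ have this property, then so do all smaller positive values.

\section{Strong EH-property and the Erd\H{o}s-Hajnal Conjecture}

Our only lemma is a form of the greedy embedding of \cite{eh}. The sets $A$ and $B$ in it are allowed to overlap.

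\begin{theorem}\label{greedy}
Let $H$ be a tournament with $h$ vertices, let $0<\mu\le1$, and let $X$ be a nonempty set of vertices of an $H$-free tournament. There are $A,B\subseteq X$, each of size at least $\mu^h|X|/h$, such that either
\begin{itemize}
\item[(i)] every vertex of $B$ has fewer than $\mu|A|$ inneighbors in $A$, or
\item[(ii)] every vertex of $B$ has fewer than $\mu|A|$ outneighbors in $A$.
\end{itemize}
\end{theorem}

\Proof
Let $V(H)=\{1,\dots,h\}$ and start with $X_1=\dots=X_h=X$. At step $i=1,\dots,h$ look for $x_i\in X_i$ such that, for every $j>i$, at least $\mu|X_j|$ vertices of $X_j$ are joined to $x_i$ in the direction in which $j$ is joined to $i$ in $H$. If there is one, shrink each $X_j$ with $j>i$ to those vertices. All the sets keep size at least $\mu^h|X|$.

Some step $i$ fails, since otherwise $x_1,\dots,x_h$ form a copy of $H$. At that step every vertex of $X_i$ violates the requirement for some $j>i$. Hence there is a set $B$ of at least $|X_i|/h$ vertices that violate it for the same $j$. Take $A=X_j$.
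\bbox

\subsection{Strong EH-property implies EH-property}

\begin{theorem}\label{main}
Every finite nonempty family $\mathcal H$ with the $(\mathcal F,v,\eta)$-strong EH-property has the EH-property.
\end{theorem}

\Proof
Fix $H\in\mathcal H$ and let $h=|H|$. Let $\lambda,\gamma$ be given by the strong EH-property for $c=\frac1{4K}$. Define $\mu,\rho,\delta$ and $\epsilon>0$ by
$$\mu=\frac\lambda2,\qquad \rho=\frac{\mu^h}{4h},\qquad \delta=\frac{\gamma\rho^k}{2^K},\qquad \delta^{\epsilon}=1-\frac\gamma2 .$$
Suppose that some $\mathcal H$-free tournament $T$ has $tr(T)<|T|^\epsilon$, and take a smallest one. Put $n=|T|$ and $t=tr(T)$. Then $n\ge2$, and so $t\ge2$. We have
\begin{equation}\label{large}
tr(Y)>\Big(1-\frac\gamma2\Big)t>\frac t2\qquad\text{for all } Y\subseteq V(T)\text{ with }|Y|\ge\delta n .
\end{equation}
This is clear for $Y=V(T)$, and otherwise minimality gives $tr(Y)\ge(\delta n)^\epsilon>\delta^\epsilon t$.

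A one-vertex set does not satisfy the inequality in (\ref{large}), so $\delta n>1$. Therefore $m=\lfloor\rho^kn\rfloor$ satisfies $m\ge2^K$ and $\gamma m\ge\delta n$. Any $2^K$ vertices include $K$ that form a transitive set (repeatedly pick a vertex and keep the larger of its two neighborhoods). Thus every set of $m$ vertices has a transitive subset of size at least $\max(K,t/2)$.

\medskip\noindent\textit{Choosing the terms.}
We choose $S_1,\dots,S_k$ in $k$ rounds, one term in each, and keep a set $X$ of available vertices. Initially $X=V(T)$. Each round will retain at least a $\rho$-fraction of $X$, so at the start of each round $|X|\ge\rho^{k-1}n$, and hence $m\le\rho|X|$.

In a round, apply \ref{greedy} to $X$, obtaining $A,B$ of size at least $4\rho|X|$. Suppose that (i) holds. Let $i$ be the \textit{smallest} index not used so far, and let $W_i$ be any set of $m$ vertices of $B$. Put $S_i=W_i$ if $v_i=0$, and let $S_i$ be a largest transitive subset of $W_i$ if $v_i=1$.

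Fewer than $\frac\lambda2|A||S_i|$ edges go from $A$ to $S_i$. So at least half of the vertices of $A$ have at most $\lambda|S_i|$ outneighbors in $S_i$. Those of them that are not in $W_i$ form the new set of available vertices, and their number is at least $2\rho|X|-m\ge\rho|X|$. Every term $S_j$ chosen in a later round lies in this set and has $j>i$, and so $d(S_i,S_j)\ge1-\lambda$, as required.

If (ii) holds, do the same with the \textit{largest} unused index $i$ and with inneighbors in place of outneighbors. Then every term $S_j$ chosen later has $j<i$ and $d(S_j,S_i)\ge1-\lambda$.

\medskip\noindent\textit{Applying the strong EH-property.}
Let $T'$ be the subtournament induced by the union of the disjoint sets $W_1,\dots,W_k$. If $v_i=0$, then $|S_i|=|T'|/k\ge c|T'|$. If $v_i=1$, then $|S_i|\ge\max(K,t/2)$, so the transitive order of $S_i$ can be cut into $\eta_i$ consecutive blocks, each of size at least
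$$\Big\lfloor\frac{|S_i|}{K}\Big\rfloor\ge\frac{|S_i|}{2K}\ge\frac{t}{4K}\ge c\cdot tr(T').$$
Hence $(S_1,\dots,S_k)$ is a $(v,\eta,c,\lambda)$-$m$-sequence in $T'$. As $T'$ is $\mathcal H$-free, there is a $\gamma$-strong pair $(P,Q)$ in $T'$.

Since $\gamma|T'|\ge\delta n$, inequality (\ref{large}) gives $tr(P)>(1-\frac\gamma2)t$ and $tr(T')>\frac t2$. Either (\ref{large}) applies to $Q$ as well, or $Q$ is transitive and $|Q|\ge\gamma\cdot tr(T')$. In both cases $tr(Q)>\frac\gamma2t$. One of $P,Q$ is complete to the other, so $t\ge tr(P)+tr(Q)>t$, a contradiction.
\bbox

\subsection{Product tournaments}

Let $H_1,H_2$ be vertex-disjoint tournaments, and let $f,g$ be injections of their vertex sets into $\{1,\dots,K\}$ with disjoint images. The \textit{product} $H_1^f\oplus H_2^g$ is obtained from their union by directing each pair with one vertex in $H_1$ and one in $H_2$ from the smaller position to the larger. It comes with the injection $f\oplus g$ that extends $f$ and $g$. For two families with injections $\mathcal F$ and $\mathcal G$, the family $\mathcal H_1^{\mathcal F}\oplus\mathcal H_2^{\mathcal G}$ consists of all products of a member of $\mathcal H_1$ with a member of $\mathcal H_2$, and $\mathcal F\oplus\mathcal G$ consists of their injections.

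\begin{theorem}\label{product}
Let $\mathcal H_1$ have the $(\mathcal F,v,\eta)$-strong EH-property and let $\mathcal H_2$ have the $(\mathcal G,v,\eta)$-strong EH-property, where $f$ and $g$ have disjoint images for all $f\in\mathcal F$ and $g\in\mathcal G$. Then $\mathcal H_1^{\mathcal F}\oplus\mathcal H_2^{\mathcal G}$ has the $(\mathcal F\oplus\mathcal G,v,\eta)$-strong EH-property.
\end{theorem}

Following \cite{strong}, call $H$ \textit{regular} if it is contained in every member of a family that has the strong EH-property or is a product as in \ref{product}. An $H$-free tournament contains no member of such a family, so \ref{main} and \ref{product} give:

\begin{theorem}\label{regular}
Regular tournaments have the EH-property.
\end{theorem}

It remains to prove \ref{product}. As in \cite{strong}, we embed one factor after the other, but we do not need the intermediate super-strong EH-property.

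\medskip
\Proof
Let $c>0$; we may assume $c\le1$. Choose $\lambda',\gamma$ that serve both families for $c/2$, and put $\lambda=\min(\frac{\lambda'}4,\frac{c^2}{4K^2})$. Let $\chi$ be a $(v,\eta,c,\lambda)$-$m$-sequence containing no $\gamma$-strong pair. Deleting at most half of every block leaves a $(v,\eta,\frac c2,4\lambda)$-$m$-sequence. After any such deletion, therefore, each of the two families has a member with a placed copy in what remains.

Each block is at least a $c$-fraction of its term, and no backward edge lies inside a term. So there are at most $\frac{\lambda}{c^2}|T_i||T_j|$ backward edges between $T_i$ and $T_j$. Define the \textit{weight} of a vertex $x$ of $\chi$ to be the sum, over all $j$, of the fraction of $T_j$ joined to $x$ by backward edges. The average weight in each block is at most $K\lambda/c^2\le\frac1{4K}$.

First delete from $\chi$ the vertices of weight greater than $\frac1{2K}$. This removes at most half of each block, so we find a placed copy $C_1$ of a member of $\mathcal H_1$ among the other vertices. Now return to $\chi$ and delete instead the vertices joined to $C_1$ by a backward edge. Since $|C_1|\le K$, this again removes at most half of each block, and we find a placed copy $C_2$ of a member of $\mathcal H_2$. The two copies use different blocks and there is no backward edge between them. Together they form a placed copy of the product.
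\bbox

\section{Applications}

Given an ordering of a tournament, an edge is \textit{backward} if it goes from a later vertex to an earlier one. By \textit{components} we mean those of the undirected graph of backward edges, isolated vertices included. The next statement replaces the case-by-case verifications for ``proper'' digraphs in \cite{strong}.

\begin{theorem}\label{tree}
Fix $v$ and $\eta$. Let $D$ be a tree on a set of positions, in which every edge has an end belonging to a linear term. Let $\mathcal H_D$ be the family of all tournaments on $V(D)$ in which every edge of $D$ is backward and no backward edge joins two positions of one term. With the identity injections, $\mathcal H_D$ has the strong EH-property.
\end{theorem}

\Proof
Given $c$, take $\lambda=\frac12$ and $\gamma=\frac c{2K}$, and consider a $(v,\eta,c,\lambda)$-$m$-sequence with no $\gamma$-strong pair. Root $D$. Working up from the leaves, call $x\in T_i$ \textit{good} if for every child $j$ of $i$ a backward edge joins $x$ to a good vertex of $T_j$.

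We claim that at least half of $T_i$ is good for each $i\in V(D)$. Assume this for the children of $i$. For each child $j$, fewer than $\frac{|T_i|}{2K}$ vertices of $T_i$ are joined by no backward edge to the good part of $T_j$, since otherwise these two sets would form a $\gamma$-strong pair. There are fewer than $K$ children, so the claim follows. Starting from a good vertex for the root and descending the tree, we obtain a placed copy of a member of $\mathcal H_D$.
\bbox

A \textit{layout} of a tournament is an ordering together with a partition into intervals, such that every backward edge has a free end. Here a vertex is \textit{free} if it forms an interval by itself. A component is \textit{$r$-tight} if it is a tree in which any two vertices at distance at least $r$ lie in the same interval.

Part (b) below abstracts the use of two orderings, one giving a forest and one containing a triangle, in \cite{bcc,six,strong}. For a related argument that works component by component, see \cite{pure}.

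\begin{theorem}\label{criterion}
A tournament $H$ is regular, and so has the EH-property, if either
\begin{itemize}
\item[(a)] it has a layout in which all components are $2$-tight, or
\item[(b)] it has a layout in which all components are $3$-tight, and a second layout in which one component is a triangle $\Delta$ of free vertices and all the others are $2$-tight.
\end{itemize}
\end{theorem}

\Proof
Define $v,\eta$ from the first layout: take a term for each interval and a position for each vertex, and let a term be linear exactly when its interval is a singleton. Call these positions \textit{original}.

In case (b), do the following for every triple $x<y<z$ of original positions in three different terms. Add new terms, in the same way, for the intervals of a fresh copy of the second layout with $\Delta$ removed. Insert them between the existing terms so that, with $x,y,z$ standing for $\Delta$, they appear in the order of the second layout. This is possible because the vertices of $\Delta$ are free and $x,y,z$ lie in different terms.

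The components of the first layout and of the added copies are trees as in \ref{tree}, and they partition the positions. By \ref{tree} and \ref{product}, the product of their families has the strong EH-property. Let $J$ be a member of this product. We show that $J$ contains $H$.

The backward edges of $J$ are the edges of the trees and possibly some \textit{extra} edges, each joining two positions of the same tree in different terms. A $2$-tight tree has no extra edge. If $J$ has no extra edge, the original positions induce $H$. Otherwise we are in case (b), and an extra edge joins two original positions at distance two in their tree. This gives a triangle $x<y<z$ of backward edges, necessarily in three different terms. The copy added for this triple has no extra edge, and no backward edge joins it to $x$, $y$ or $z$. With these three positions it induces $H$.
\bbox

\subsection{Galaxies}

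A \textit{galaxy} $G$ has an ordering in which every component is a single vertex or a star whose center precedes or follows all its leaves, and no center lies between two leaves of one star. We always list $G$ in such an ordering.

Cut the ordering at every gap that does not lie between two leaves of one star. Then all centers are free and the leaves of each star share an interval, so \ref{criterion}(a) applies. We call this the \textit{standard partition}. We use the same rule, referring only to the stars of $G$, for orderings that contain $G$ and further vertices. The components belonging to $G$ then remain $2$-tight.

\subsection{Right pseudogalaxies}

From now on $ji$ denotes the edge $(h_j,h_i)$. A \textit{right pseudogalaxy} is ordered as $h_1,\dots,h_6$ followed by a galaxy $G$, with $h_7$ inserted after $h_6$ but not between two leaves of one star of $G$. Its backward edges are $41,61,62,53,75$ and those of $G$.

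For the first layout take the standard partition and merge $h_2,h_3,h_4$ into one interval. The components outside $G$ are the paths $h_4h_1h_6h_2$ and $h_3h_5h_7$, both $3$-tight. For the second, reorder the first five vertices as $h_2,h_4,h_1,h_5,h_3$ and take the standard partition. The components outside $G$ become the triangle $h_2h_1h_6$ and the edges $h_4h_3$ and $h_5h_7$. So \ref{criterion}(b) applies.

\subsection{$C_5$-chains}

A \textit{$C_5$-chain} has an ordering
$$h_1,\dots,h_5,\ p_1,p_0,\ p_3,p_2,\ \dots,\ p_{2r+1},p_{2r},\qquad\text{where }p_0=h_6,$$
with backward edges $41,51,52,63$ and $(p_{2i},p_{2i-1})$ for $1\le i\le r$. (We read the backward edges in the definition in \cite{strong} as referring to this ordering, in line with the proof given there.)

For the first layout let $\{h_2,h_3,h_4\}$ be an interval and let all other vertices be free. The components are the path $h_4h_1h_5h_2$ and components with at most two vertices, so all are $3$-tight. For the second, let all vertices be free and use the ordering
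$$h_5,h_2,h_4,h_1,p_0,h_3,\ p_2,p_1,\ p_4,p_3,\ \dots,\ p_{2r},p_{2r-1},\ p_{2r+1}.$$
The components are the triangle $h_5h_4h_3$, the edge $h_2h_1$, and the edges $p_{2i}p_{2i+1}$ for $0\le i\le r$. So \ref{criterion}(b) applies.

\subsection{Left pseudogalaxies and $C_5$-co-chains}

These arise from the two preceding families by reversing all edges. Reversal preserves transitive sets, and hence the EH-property.

\subsection{$\alpha$-galaxies}

An \textit{$\alpha$-galaxy} is ordered as $h_1,\dots,h_5$ followed by a galaxy $G$, with $h_6$ inserted after $h_5$ but not between two leaves of one star of $G$, and $h_7$ inserted anywhere after $h_6$. Its backward edges are $41,64,63,75$ and those of $G$.

For the first layout take the standard partition and merge $h_1,h_2,h_3$. The components outside $G$ are the path $h_1h_4h_6h_3$, the edge $h_5h_7$ and the vertex $h_2$, all $3$-tight. For the second, reorder the first four vertices as $h_2,h_4,h_1,h_3$ and take the standard partition. The components outside $G$ become the triangle $h_4h_3h_6$ and the edges $h_2h_1$ and $h_5h_7$. Once more \ref{criterion}(b) applies.

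\section{Conclusions}

The passage from the strong EH-property to the EH-property takes $k$ applications of the greedy embedding and one application of the hypothesis, for the single value $c=\frac1{4K}$. If $\lambda,\gamma$ are the constants for this value and $h$ is the size of a smallest member of the family, then the proof of \ref{main} gives the explicit exponent
$$\epsilon\ \ge\ \frac{\gamma}{2\ln(1/\delta)}\ =\ \Omega\left(\frac{\gamma}{kh\ln(2/\lambda)+K+\ln(1/\gamma)}\right).$$
In particular, $\lambda$ enters the bound only through its logarithm.

\end{document}
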